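\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tm}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\Deep}{\mathsf{Dp}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\Her}{\mathsf{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{The Unique Associative Composition of Expansion Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expansion trees describe a classical proof by the terms it substitutes for quantifiers. None of the known cut-elimination procedures for them is confluent, and it has been asked whether a better one could assign to each proof a unique, most general normal form.

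In this paper we show that no procedure which eliminates cuts by substitution, and which can be applied in the presence of further cuts, is confluent on expansion trees. We then allow the result of a cut between prenex proofs to be an arbitrary monotone strategy. An associative composition now exists, and we prove that it is essentially the only one: all sound, monotone and associative compositions that do not invent witnesses extract the same Herbrand set, namely the least fixed point of the interaction between the proofs. This holds for all proofs with generic witness terms, and for all proofs under a stronger form of soundness. The Herbrand set is infinite already for two $\Pi_2$-cuts, so Herbrand content cannot be composed both associatively and finitely.
\end{abstract}

\section{Introduction}

By Herbrand's theorem~\cite{Buss}, a proof in classical first-order logic can be reduced to a list of instances of its conclusion. Miller's expansion trees~\cite{Miller} organize these instances and forget everything else, in particular the order of the inferences. A cut-free proof has one evident expansion. A proof with cuts may have non-elementarily many, depending on how the cuts are eliminated~\cite{BaazHetzl}. Whether it has a \emph{canonical} one is a basic question about the computational content of classical logic.

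One may suspect that the sequent calculus is to blame. In propositional logic, Girard's argument against confluence~\cite{Girard} is circumvented by proof nets which forget enough structure~\cite{LS}. In first-order logic, all non-erasing reductions yield the same Herbrand disjunction for restricted classes of proofs with $\Pi_1$- and $\Pi_2$-cuts~\cite{HS,AHLconf}. Three formalisms perform cut-elimination directly on instances: Heijltjes' proof forests~\cite{Heijltjes}, McKinley's Herbrand nets~\cite{McKinley}, and the expansion trees with cut of Aschieri, Hetzl and Weller~\cite{AHW}. All three turned out to be non-confluent. The last paper proposes to look for a confluent reduction whose normal form contains all the others.

On the semantic side, Alcolei, Clairambault, Hyland and Winskel~\cite{ACHW} compose expansion trees as concurrent strategies. Their composition is associative, but it can produce infinitely many witnesses, and they ask for a non-polarized model that stays finitary. Recursion schemes~\cite{AHLrec} and the related functional interpretation~\cite{Enqvist} give finite Herbrand disjunctions, but they are defined on sequent calculus proofs; for the grammars of~\cite{AHLcontent}, permuting two $\Pi_2$-cuts can change the language. Cut is associative in the $\varepsilon$-calculus~\cite{HetzlEps}, where, however, the $\varepsilon$-terms remain to be eliminated afterwards.

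Each of these results concerns one particular procedure. In this paper we study all procedures at once. The link with confluence is that a confluent reduction which may be applied in the presence of further cuts makes the operation ``cut, then normalize'' associative. We obtain three results.

\medskip
\emph{No confluence.} We exhibit three cut-free expansion proofs, joined by two $\Pi_2$-cuts, for which the two orders of elimination give different Herbrand disjunctions \emph{whatever} method is used for each cut, as long as it works by substitution (Theorem~\ref{thm:noconf}). The example is a variant of Heijltjes' counterexample for his own reduction~\cite{Heijltjes}, and it has the shape of the Blass problem in game semantics~\cite{Abramsky}. What is new is that no choice of reduction rules escapes it.

\medskip
\emph{Uniqueness.} The class of normal forms must therefore be enlarged. We read an expansion tree as a rule for producing witnesses from the values of eigenvariables, and admit arbitrary monotone rules of this kind. They can be composed by a least fixed point. This is a simple variant of known constructions~\cite{Kahn,AM,ACHW}, and it looks wasteful, since it produces every witness that the proofs could possibly exchange. Our main result is that nothing can be saved. Every sound, monotone and associative composition which does not invent witnesses extracts \emph{exactly} the same Herbrand set (Theorem~\ref{thm:unique}). We prove this for proofs with generic witness terms and, for a stronger notion of soundness, for all proofs. In this sense the most general normal form is the only one compatible with confluence.

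\medskip
\emph{No finitary composition.} The least fixed point is infinite for a chain of three small proofs, and for this chain the monotonicity assumption is not needed (Theorem~\ref{thm:infinite}). This answers the question of~\cite{ACHW} in the negative for the compositions just described, in which a proof is identified with its Herbrand content.

\subsection{Plan of the Paper}
In Section~\ref{sec:trees} we recall expansion trees and rule out confluent reductions on them. In Section~\ref{sec:strategies} we define strategies and their compositions, and show that an associative composition exists. In Section~\ref{sec:unique} we prove its uniqueness and deduce that it cannot be made finite.

\section{Expansion Trees}\label{sec:trees}

We fix a first-order language with infinitely many function symbols of each arity, and write $\Tm$ for its set of terms, variables included. As in~\cite{Heijltjes,McKinley}, formulas are prenex. We take them to be closed, and we allow vacuous quantifiers. It will be convenient to separate the quantifier structure of a proof from its quantifier-free matrices.

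\begin{definition}[Interfaces and Positions]
A \emph{prefix} is a nonempty word $A=Q_1\cdots Q_n$ over $\{\forall,\exists\}$. Its dual $\dual A$ exchanges the two letters. An \emph{interface} is a finite set of \emph{ports}, each carrying a prefix. A \emph{position} on a port with prefix $A$ is a sequence of terms $(t_1,\dots,t_k)$ with $0\le k\le n$, and $t_i$ is called a \emph{$Q_i$-entry}. The position is the \emph{root} if $k=0$, a \emph{$Q_k$-move} if $k>0$, and a \emph{leaf} if $k=n$. Its \emph{children} are its extensions by one term. Positions on different ports are regarded as different.
\end{definition}

\begin{definition}[Expansion Trees and Pre-Proofs]
The empty tree is the expansion tree of the empty word. If $E,E_1,\dots,E_r$ are expansion trees of $A$ and $r\ge1$, then $\forall\alpha.E$ is an expansion tree of $\forall A$, and $\exists t_1.E_1+\dots+\exists t_r.E_r$ is an expansion tree of $\exists A$. The displayed occurrences of $\forall\alpha$ and $\exists t_i$ are \emph{expansions}, with \emph{eigenvariable} $\alpha$ and \emph{witness} $t_i$. They \emph{dominate} the expansions in $E$ and $E_i$ respectively. The position $\pos(u)$ of an expansion $u$ lists the eigenvariables and witnesses on the branch leading to $u$, including that of $u$.

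Given one expansion tree for each port of an interface, the \emph{dependency relation} $<$ is the least transitive relation such that $v<w$ whenever $v$ dominates $w$, or the eigenvariable of $v$ occurs in the witness of $w$. The trees form a \emph{pre-proof} if $<$ is acyclic and each of their variables is the eigenvariable of exactly one expansion.
\end{definition}

Note that $\pos(u)$ contains only eigenvariables of expansions $v\le u$. If each port is given a matrix, the interface becomes a sequent and each leaf becomes an instance of a matrix. The disjunction of the leaves $\pos(u)$ of a pre-proof $P$ is its \emph{deep formula} $\Deep(P)$. If this is a tautology, $P$ is a cut-free \emph{expansion proof}.

\begin{example}\label{ex:three}
Let $A,B$ be binary predicates, $c,d$ constants and $f,g$ unary function symbols. We define three expansion proofs, listing each tree with its formula.
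\[
\begin{array}{lll}
P_1: & \exists c.\forall\gamma+\exists f\gamma.\forall\gamma' & \exists x\forall y\,A(x,y)\\
     & \exists\gamma.\exists\gamma' & F_1=\exists x\exists y\,(\dual A(c,x)\land\dual A(fx,y))\\[4pt]
P_2: & \forall\alpha.\exists\beta & \forall x\exists y\,\dual A(x,y)\\
     & \forall\beta.\exists\alpha & \forall x\exists y\,\dual B(x,y)\\
     & \exists\alpha.\exists\beta & F_2=\exists x\exists y\,(A(x,y)\land B(y,x))\\[4pt]
P_3: & \exists d.\forall\delta+\exists g\delta.\forall\delta' & \exists x\forall y\,B(x,y)\\
     & \exists\delta.\exists\delta' & F_3=\exists x\exists y\,(\dual B(d,x)\land\dual B(gx,y))
\end{array}
\]
Cutting $P_2$ against $P_1$ and $P_3$ gives a proof of $F_1,F_2,F_3$ with two cuts.
\end{example}

We now say what it means to eliminate a cut by substitution. For the rest of this section we tolerate variables that are not eigenvariables, since the reduction of~\cite{AHW} leaves such variables behind. The variables of two proofs are renamed apart before the proofs are cut.

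\begin{definition}[Result of a Cut]
Let $P$ and $P'$ be cut-free expansion proofs of $\Gamma,C$ and $\dual C,\Delta$. A \emph{result} of their cut is any cut-free expansion proof $P''$ of $\Gamma,\Delta$ such that:
\begin{enumerate}
\item every constant or function symbol of $P''$ occurs in $P$, $P'$ or their end-sequents;
\item every leaf of $P''$ on a purely existential formula is obtained from a leaf of $P$ or $P'$ on that formula by substituting terms for eigenvariables.
\end{enumerate}
\end{definition}

The definition allows any amount of copying, erasing and merging, and it does not say where the substituted terms come from.

\begin{theorem}[No Confluence]\label{thm:noconf}
Let $P_{12}$ be a result of the cut of $P_1$ and $P_2$, and $H$ a result of the cut of $P_{12}$ and $P_3$. Let $P_{23}$ be a result of the cut of $P_2$ and $P_3$, and $H'$ a result of the cut of $P_1$ and $P_{23}$. Then each of $H$ and $H'$ has an instance of $F_2$ that the other lacks.
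\end{theorem}
\begin{proof}
Consider the truth assignment in which, for terms $x,y$,
\begin{align*}
A(x,y)\ &\text{holds iff}\ (x=c\text{ and }y\ne gc)\text{ or }x=fgc,\\
B(x,y)\ &\text{holds iff}\ (x=d\text{ and }y\ne c)\text{ or }x=gc.
\end{align*}
All instances of $F_1$ and $F_3$ are false, and the only true instances of $F_2$ are $(fgc,d)$ and $(fgc,gc)$. So each of $H,H'$ contains one of these two.

The proof $P_{12}$ has a single eigenvariable, say $\beta$, and contains neither $d$ nor $g$. Hence every instance of $F_2$ in $H$ has the form $(r[t/\beta],s[t/\beta])$ with $r,s$ free of $d$ and $g$. If the second component is $d$, then $t=d$, and the first component does not contain $g$. Thus $(fgc,d)$ is not in $H$.

Likewise, every instance of $F_2$ in $H'$ has the form $(r[t/\alpha],s[t/\alpha])$ with $r,s$ free of $c$ and $f$. If the first component is $fgc$, then $t=fgc$, and the second component either contains $f$ or does not contain $c$. Thus $(fgc,gc)$ is not in $H'$.
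\end{proof}

Suppose a reduction relation takes every cut of two cut-free proofs to a normal form which is a result of that cut, and that its reductions remain possible when a further cut is added. By Theorem~\ref{thm:noconf} it is not confluent, not even up to equality of Herbrand disjunctions. The same holds for any extension to non-prenex formulas. It also holds if a normal form may have several trees for one formula, as in~\cite{AHW}, provided that they share the eigenvariable of an outermost $\forall$: in the example such trees can be joined into one.

\section{Expansion Trees and Strategies}\label{sec:strategies}

The obstacle in Theorem~\ref{thm:noconf} is that a witness of $P_{12}$ cannot mention two different values of $\beta$. In this section we remove every restriction of this kind on the result of a cut.

\subsection{From Expansion Trees to Strategies}

\begin{definition}[Strategies]
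A \emph{strategy} over an interface is a monotone map $S$ from sets of $\forall$-moves to sets of $\exists$-moves. For an arbitrary set $Z$ of positions, $S(Z)$ is the value of $S$ on those of its $\forall$-moves that lie in $Z$. We write $S\sqsubseteq S'$ if $S(X)\subseteq S'(X)$ for all $X$.

The \emph{Herbrand content} of a pre-proof $P$ is the strategy $[P]$ such that $[P](X)$ consists of the moves $\pos(w)\sigma$, where $w$ is an $\exists$-expansion of $P$ and $\sigma$ is a substitution with
\[
\pos(v)\sigma\in X\quad\text{for all $\forall$-expansions }v<w.
\]
\end{definition}

\begin{definition}[Plays and Herbrand Sets]
A \emph{counterstrategy} $\varphi$ assigns a term to every position whose next quantifier is $\forall$. A position is \emph{$\varphi$-consistent} if each of its $\forall$-entries is the value of $\varphi$ on the preceding entries. The \emph{play} of $S$ against $\varphi$ is the least set $Z$ of positions that contains the roots and satisfies, for $p\in Z$:
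\begin{enumerate}
\item if the next quantifier is $\forall$, then the child $(p,\varphi(p))$ is in $Z$;
\item if the next quantifier is $\exists$, then every child of $p$ in $S(Z)$ is in $Z$.
\end{enumerate}
The \emph{Herbrand set} $\Her(S,\varphi)$ is the set of leaves in the play.
\end{definition}

The play consists of $\varphi$-consistent positions and grows with $S$. If $\varphi$ is given by fresh Skolem function symbols, then $\Her([P],\varphi)$ is the usual Herbrand disjunction of $P$. If all ports are purely existential, we omit $\varphi$.

\begin{lemma}\label{lem:run}
Let $P,P^1,\dots,P^r$ be pre-proofs over the same interface.
\begin{enumerate}
\item For each $\varphi$ there is a unique substitution $\sigma_{P,\varphi}$ for the eigenvariables of $P$ that makes all $\pos(u)$ $\varphi$-consistent. The play of $[P]$ against $\varphi$ consists of the roots and the positions $\pos(u)\sigma_{P,\varphi}$.
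\item There is a pre-proof $\sum_iP^i$ whose content is the pointwise union of the $[P^i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The substitution is determined by recursion along $<$, and by induction along $<$ the listed positions are in the play. Conversely, if $\pos(v)\sigma$ is $\varphi$-consistent for all $\forall$-expansions $v<w$, then $\sigma$ agrees with $\sigma_{P,\varphi}$ on their eigenvariables. So the listed positions are closed under the two clauses defining the play.

2. Rename variables so that the $P^i$ share exactly the eigenvariables of the initial block of $\forall$'s of each port. Identify these blocks, and concatenate the sums at the first $\exists$. Every $\exists$-expansion keeps its position and its $<$-predecessors.
\end{proof}

\begin{definition}[Winning and Validity]
A \emph{valuation} is a set of leaves, which are called \emph{true}. A strategy $S$ \emph{wins} for a valuation if $\Her(S,\varphi)$ contains a true leaf for every $\varphi$. An \emph{interpretation} consists of a structure for the function symbols and, for each port with a prefix of length $n$, an $n$-ary relation on that structure. Each assignment of the variables then induces a valuation. We call $S$ \emph{valid} in the interpretation if it wins for all these valuations.
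\end{definition}

This is the usual notion of correctness. By Lemma~\ref{lem:run}, $[P]$ is valid if $\Deep(P)$ holds under all assignments. The converse holds when sibling witnesses are distinct, as one sees from the counterstrategy which answers with the eigenvariables themselves.

\subsection{Compositions}

\begin{definition}[Networks]
A \emph{network} $\calN$ is a finite tree whose vertices are strategies. Each edge, called a \emph{cut}, joins a port of one endpoint to a port of the other with the dual prefix, and no port is used twice. Positions on two joined ports are identified, so that the $\exists$-moves of one endpoint are the $\forall$-moves of the other. The unused ports are \emph{free}, and they form the interface of $\calN$. A \emph{network of pre-proofs} is a network whose vertices are given as contents of pre-proofs.
\end{definition}

\begin{definition}[Interaction]
A set $Y$ of moves of $\calN$ is \emph{closed} if $S(Y)\subseteq Y$ for every vertex $S$. The strategy ${*}(\calN)$ maps a set $X$ of $\forall$-moves on free ports to the set of $\exists$-moves on free ports in the least closed set containing $X$. For a network with two vertices we write $S*T$, and call this operation \emph{interaction}.
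\end{definition}

Thus interaction substitutes each witness on one side of a cut for the matching eigenvariables on the other side, for as long as this produces something new.

\begin{definition}[Compositions]
Let $\calK$ be a class of strategies containing the contents of all pre-proofs. A \emph{composition} on $\calK$ assigns to each network with two vertices $S,T\in\calK$ a strategy $S\circ T\in\calK$ over its interface. It is
\begin{enumerate}
\item \emph{sound} if, for every interpretation with complementary relations on the two ports of the cut, validity of $S$ and $T$ implies validity of $S\circ T$;
\item \emph{conservative} if $S\circ T\sqsubseteq S*T$;
\item \emph{monotone} if $S\sqsubseteq S'$ and $T\sqsubseteq T'$ imply $S\circ T\sqsubseteq S'\circ T'$;
\item \emph{associative} if the strategy ${\circ}(\calN)$, obtained from a network $\calN$ over $\calK$ by contracting its cuts one at a time with $\circ$, does not depend on their order.
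\end{enumerate}
It is \emph{strongly sound} if, whenever $S$ and $T$ win for valuations that are complementary on the cut, $S\circ T$ wins for the resulting valuation of the free ports.
\end{definition}

Conservativity is what separates cut-elimination from proof search: without it, $S\circ T$ could simply play every move. As in~\cite{ACHW}, a composition acts on the quantifier structure and does not inspect the matrices. Strong soundness implies soundness. It is stronger because it also covers strategies which win only because two witnesses that happen to be equal receive the same answer.

\subsection{Existence}

The next theorem is proved by the standard arguments for dataflow networks and concurrent games~\cite{Kahn,AM,ACHW}.

\begin{theorem}[Existence]\label{thm:exist}
Interaction is a strongly sound, conservative, monotone and associative composition on the class of all strategies. Its value on a network $\calN$ is ${*}(\calN)$.
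\end{theorem}
\begin{proof}
Conservativity and monotonicity are immediate.

\textbf{Associativity}. Let $\calN'$ arise from $\calN$ by replacing two adjacent vertices $S,T$ by $S*T$. Deleting the moves on their cut from a closed set of $\calN$ gives a closed set of $\calN'$. Conversely, let $Y'$ be closed for $\calN'$. Take the least closed set of the two-vertex network $S,T$ which contains the $\forall$-moves of $S*T$ in $Y'$, and add its moves on the cut to $Y'$. The result is closed for $\calN$. Hence ${*}(\calN')={*}(\calN)$.

\textbf{Strong soundness}. Suppose the play $Z$ of $S*T$ against $\varphi$ has no true leaf. Let $Y$ be the least closed set containing the $\forall$-moves of $Z$. Call a position on the cut \emph{good} for an endpoint if, from the point of view of that endpoint, one of the following holds: it is a true leaf; its next quantifier is $\exists$ and some child in $Y$ is good; its next quantifier is $\forall$ and all children in $Y$ are good. By induction from the leaves, each position is good for exactly one endpoint.

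Say the root is not good for $S$, and call \emph{bad} the positions that are not good for $S$. Extend $\varphi$ to the cut port of $S$ so that at bad positions it chooses a bad child in $Y$. Let $Z'$ consist of the positions of $Z$ on the free ports of $S$, the root of the cut, and the bad positions in $Y$. Since $S(Z')\subseteq S(Y)\subseteq Y$, the set $Z'$ is closed under the two clauses defining the play of $S$. It contains no true leaf, so $S$ does not win.
\end{proof}

In particular, for a network of expansion proofs with dual cut formulas, the Herbrand set of ${*}(\calN)$ has a true member under every truth assignment. By compactness, a finite part of it is a Herbrand disjunction. Moreover ${*}(\calN)$ is most general: by monotonicity of $*$, it contains whatever a conservative composition produces from $\calN$, in any order.

\begin{example}\label{ex:inf}
Let $\calN_\infty$ be the chain $L-M-R$, where
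\[
L=\ \exists c.\forall\gamma+\exists f\gamma.\forall\gamma',\qquad
M=\ \forall\alpha.\exists\beta,\ \ \forall\beta.\exists\alpha,\qquad
R=\ \exists d.\forall\delta+\exists g\delta.\forall\delta',\ \ \exists\delta'.\exists\delta .
\]
Only the last port of $R$ is free. With $A(x,y)=\dual D(x)\lor D(fy)$, these are expansion proofs of
\[
\exists x\forall y\,A,\qquad \exists x\forall y\,A\to\forall y\exists x\,A,\qquad
\forall y\exists x\,A\to\exists x\exists y\,(A(y,d)\land A(x,gy)).
\]
Let $U,V$ be the least sets of terms with $U=\{c\}\cup f(V)$ and $V=\{d\}\cup g(U)$. The least closed set contains the moves $(u)$, $(u,v)$ on the first cut and $(v)$, $(v,u)$ on the second, for $u\in U$ and $v\in V$, and no other moves on the cuts. Therefore
\[
\Her({*}(\calN_\infty))=U\times U,\qquad\text{where } U=\{(fg)^nc,\ (fg)^nfd \mid n\ge0\}.
\]
\end{example}

\section{Uniqueness}\label{sec:unique}

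Almost all instances in Example~\ref{ex:inf} are useless for validity. We now show that an associative composition has to produce every one of them.

\begin{definition}[Unambiguous Networks]
A network of pre-proofs is \emph{unambiguous} if, for all expansions $u,u'$ on the same cut port of a vertex, $\pos(u)\sigma=\pos(u')\sigma'$ implies that $u=u'$ and that $\sigma,\sigma'$ agree on the eigenvariables of all $\forall$-expansions $v\le u$.
\end{definition}

The network $\calN_\infty$ is unambiguous. So is every network with \emph{generic} witnesses, that is, one in which each $\exists$-expansion $w$ has a function symbol of its own, applied to the eigenvariables of all $\forall$-expansions $v<w$. Every network of pre-proofs arises from a generic one by substituting terms for these function symbols.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\circ$ be a sound, conservative, monotone and associative composition, and let $\calN$ be a network of pre-proofs. If $\calN$ is unambiguous or $\circ$ is strongly sound, then for every counterstrategy $\varphi$,
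\[
\Her({\circ}(\calN),\varphi)=\Her({*}(\calN),\varphi).
\]
\end{theorem}

The idea is as follows. We pad the cut formulas with vacuous quantifiers, through which the proofs can send each other tags, and we insert adapters which erase the tags again. If the adapters are composed with the proofs first, we obtain at most the original network. If they are composed with each other first, they behave like an identity which transmits the tags. Given a leaf of the interaction, we then choose matrices which use the tags, in such a way that all padded proofs are valid and this leaf is the only reason for the end-sequent to be true. Soundness forces the composition to find it.

\subsection{Padding}

Fix a finite nonempty set $K$ of constants, called \emph{tags}, and a map $\dec:\Tm\to K$ which is the identity on $K$.

The padded prefix $A^\sharp$ is obtained from $A$ by replacing each $\exists$ by $\forall\exists\exists$ and each $\forall$ by $\exists\forall\forall$. Padding commutes with duality. Each group of three is a \emph{round}. Its first two entries are \emph{tag entries} and the third is \emph{real}. The \emph{erasure} of a position of $A^\sharp$ is the sequence of its real entries, which is a position of $A$. On ports that are not padded, erasure is the identity.

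\begin{definition}[Padded Pre-Proofs]
Let $P$ be a vertex of a network of pre-proofs, and let $\tau$ map the expansions on its cut ports to $K$. The pre-proof $P^\tau$ is obtained by the following replacements on the cut ports, where $u,u_1,\dots,u_r$ are the displayed expansions and each $\gamma$ is fresh:
\begin{align*}
(\forall\alpha.E)^\tau&=\exists\tau(u).\forall\gamma.\forall\alpha.E^\tau,\\
(\exists t_1.E_1+\dots+\exists t_r.E_r)^\tau&=\forall\gamma.\big(\exists\tau(u_1).\exists t_1.E_1^\tau+\dots+\exists\tau(u_r).\exists t_r.E_r^\tau\big).
\end{align*}
We put $P^\sharp=\sum_\tau P^\tau$.
\end{definition}

The \emph{round of} an expansion $u$ on a cut port of $P$ consists of $u$ and the two new expansions in front of it. The dependency relation of $P^\tau$ does not depend on $\tau$. For an expansion $u$ of $P$, the expansions $\le u$ in $P^\tau$ are the $u'\le u$ of $P$ together with their rounds.

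\begin{definition}[Adapters]
Let $A=Q_1\cdots Q_n$ and $\rho\in K^n$. The pre-proof $W_A^\rho$ has two ports, each with a single branch. The \emph{outer} port has prefix $A$ and tree $Q_1\alpha_1.\cdots.Q_n\alpha_n$. The \emph{inner} port has prefix $\dual{A^\sharp}$, and its $i$-th round is
\[
\exists\rho_i.\forall\gamma_i.\forall\alpha_i\quad\text{if }Q_i=\exists,\qquad\qquad
\forall\gamma_i.\exists\rho_i.\exists\alpha_i\quad\text{if }Q_i=\forall .
\]
The \emph{adapter} of $A$ is $W_A=\sum_\rho W_A^\rho$.
\end{definition}

Let $\calN_P$ be the network in which each padded port $A^\sharp$ of $P^\sharp$ is cut against the inner port of an adapter $W_A$. It has the same interface as $P$. Replacing every vertex $P$ of $\calN$ by $\calN_P$ gives a network $\calN^\sharp$, in which a cut between $P$ and $Q$ has become the chain
\[
P^\sharp - W_A - W_{\dual A} - Q^\sharp .
\]
The next two lemmas describe the two ways of bracketing this chain.

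\begin{lemma}[Erasure]\label{lem:erase}
${*}(\calN_P)\sqsubseteq[P]$.
\end{lemma}
\begin{proof}
Given $X$, let $Y$ consist of $X\cup[P](X)$ and of all moves on padded ports which either end in a tag entry or have their erasure in $X\cup[P](X)$. It suffices to show that $Y$ is closed, and only moves ending in a real entry need to be checked.

Suppose $P^\tau$ produces such a move from $Y$, by an expansion $w$ of $P$ and a substitution $\sigma$. For every $\forall$-expansion $v<w$ of $P$, the instance under $\sigma$ of its position in $P^\tau$ is in $Y$, and so its erasure is in $X$. Hence the erasure of the produced move is in $[P](X)$.

Suppose $W_A^\rho$ produces a move by the expansion $\exists\alpha_i$. Then the corresponding instance of the position of $\forall\alpha_i$, on the other port, is in $Y$. These two moves have the same erasure, so the produced move is in $Y$.
\end{proof}

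\begin{lemma}[Transmission]\label{lem:transmit}
Let $\circ$ be sound, and let $I_A=[W_A]\circ[W_{\dual A}]$, the cut being on the outer ports. Interpret the two ports of $I_A$ by complementary relations on the term algebra $\Tm$ which are invariant under applying $\dec$ to tag entries. Then $I_A$ is valid.
\end{lemma}
\begin{proof}
Call port 1 the inner port of $W_A$ and port 2 that of $W_{\dual A}$. Fix an assignment in $\Tm$, that is, a substitution $\theta$, and a counterstrategy $\varphi$. We build leaves $\pi_1,\pi_2$ on the two ports, entry by entry. At each index exactly one port has a $\forall$. There we put the term $t$ prescribed by $\varphi$. On the other port we put $t$ if the entry is real, and $\dec(t\theta)$ if it is a tag entry. Both leaves are $\varphi$-consistent, and exactly one of $\pi_1\theta,\pi_2\theta$ is true. So it suffices to show that both are in $\Her(I_A,\varphi)$. By symmetry we consider $\pi_1$.

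Let $x$ be the common erasure of $\pi_1$ and $\pi_2$. On a given port, say that a leaf \emph{escapes} another if the two differ and the first difference is at a $\forall$-entry. Consider the auxiliary interpretation on $\Tm$ with the following relations:
\[
\begin{array}{lll}
 &\text{inner port}&\text{outer port}\\
W_A: &\pi_1\text{ and the leaves escaping }\pi_1\qquad &\text{the leaves escaping }x\\
W_{\dual A}: &\text{the leaves escaping }\pi_2 & x\text{ and the leaves escaping }x
\end{array}
\]
The relations on the outer ports are complementary, because their prefixes are dual.

Both adapters are valid. Indeed, let $\rho$ list the existential tag entries of $\pi_1$. Under any assignment, the two leaves of $W_A^\rho$ become a leaf $\pi$ with existential tag entries $\rho$, and its erasure $y$. If $\pi$ neither equals nor escapes $\pi_1$, their first difference is at a real $\exists$-entry, and then $y$ escapes $x$. So $\Deep(W_A^\rho)$ holds. For $W_{\dual A}$ the argument is the same, except that $\pi=\pi_2$ now gives the true leaf $y=x$.

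By soundness, $I_A$ is valid in the auxiliary interpretation. Taking the identity assignment, $\Her(I_A,\varphi)$ contains $\pi_1$ or a leaf escaping $\pi_1$ or $\pi_2$. The latter leaves are not $\varphi$-consistent, so it contains $\pi_1$.
\end{proof}

\subsection{Forcing a Leaf}

In this subsection we fix a network of pre-proofs $\calN$, a counterstrategy $\varphi_0$ on its free ports, and a leaf $\ell\in\Her({*}(\calN),\varphi_0)$.

\begin{lemma}\label{lem:deriv}
There are moves $p_1,\dots,p_{m-1}$ on cuts such that, putting $p_m=\ell$, each $p_j$ has a \emph{justification} $(w,\sigma)$. This means that $w$ is an expansion of a vertex, existential if $j<m$, that $p_j=\pos(w)\sigma$, and that for each $\forall$-expansion $v\le w$:
\begin{enumerate}
\item if $v$ is on a cut port, then $\pos(v)\sigma=p_i$ for some $i<j$;
\item if $v$ is on a free port, then $\pos(v)\sigma$ is $\varphi_0$-consistent.
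\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ consist of the $\varphi_0$-consistent $\forall$-moves on free ports, and of all moves that can be justified by an $\exists$-expansion at the end of a sequence of this kind. Since sequences can be concatenated, $Y$ is closed. Hence it contains all $\exists$-moves of the play of ${*}(\calN)$ against $\varphi_0$, and in particular the last $\exists$-move on $\ell$, if there is one. The remaining entries of $\ell$ correspond to a chain of $\forall$-expansions. Let $w$ be the last expansion on this branch, and redefine $\sigma$ on the eigenvariables of the chain according to $\ell$.
\end{proof}

Let $P_0$ be the vertex on whose port $\ell$ lies. As tags we take distinct constants representing the pairs $(b,j)$ with $1\le b\le m+1$ and $1\le j\le m$. Tag entries are always read through $\dec$.

A padded position on a cut is a dialogue between the two endpoints of the cut. In each round, the \emph{owner} is the endpoint for which the real quantifier is $\exists$, and the \emph{receiver} is the other one. The round consists of a tag of the receiver, a tag of the owner, and a term of the owner, in this order.

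\begin{definition}[Budget, Leader, Fouls]
We read a padded position from left to right, keeping track of a \emph{budget} and a \emph{leader}. Initially the budget is $m+1$ and the leader is the endpoint closer to $P_0$ in $\calN$. When an endpoint plays a tag $(b,j)$, the budget becomes $b$. If this strictly lowers the budget, that endpoint becomes the leader. The following are \emph{fouls} by the endpoint who plays them:
\begin{enumerate}
\item a tag that raises the budget;
\item a receiver's tag $(b,j)$ after which the receiver is the leader, unless $j<b$ and $p_j$ is a child of the erasure of the current position;
\item an owner's term played while the receiver is the leader, unless it makes the erasure equal to $p_j$, where $(b,j)$ is the receiver's tag in this round.
\end{enumerate}
\end{definition}

So the leader may demand any move whose index is below the budget. The other side must either deliver it, or take the lead by lowering the budget, in order to ask for the earlier moves from which it is computed.

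\begin{definition}[The Interpretation $\mathcal I_\ell$]
The structure of $\mathcal I_\ell$ is $\Tm$. A padded leaf on a cut is true for an endpoint if the first foul is by the other endpoint, or if there is no foul and the other endpoint is the final leader. A leaf on a free port is true if it is $\ell$ or is not $\varphi_0$-consistent.
\end{definition}

The relations on the two sides of a cut are complementary and invariant under $\dec$.

\begin{lemma}[Forcing]\label{lem:force}
Let $P$ be a vertex of $\calN$ and $\theta$ a substitution. If $\calN$ is unambiguous or $\theta$ is the identity, then $[P^\sharp]$ wins for the valuation induced by $\mathcal I_\ell$ and $\theta$.
\end{lemma}
\begin{proof}
Suppose for contradiction that the play of $[P^\sharp]$ against some $\varphi$ has no true leaf. We call the neighbors of $P$ its \emph{opponents}. A \emph{place} is an expansion of $P^\tau$ or the root of one of its ports, a root being $\le$ the expansions on its port. The places and their order do not depend on $\tau$. The \emph{value} of a place $a$ is
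\[
\val_\tau(a)=\pos(a)\,\sigma_{P^\tau,\varphi}\,\theta ,
\]
where the position is taken in $P^\tau$. From now on, $u,v,w$ denote expansions of $P$, and $\pos$ refers to $P$. We use two facts.
\begin{itemize}
\item[(i)] Changing $\tau(u)$ does not affect $\val_\tau(a)$ unless the place carrying $\tau(u)$ is $\le a$. This follows from the recursive definition of $\sigma_{P^\tau,\varphi}$.
\item[(ii)] No value has its first foul by an opponent, and all values on free ports are $\varphi_0$-consistent. Indeed, every value extends to the value of a leaf of $P^\tau$, which would otherwise be true, and by Lemma~\ref{lem:run} this would give a true leaf in the play.
\end{itemize}

For $k\le m+1$, call a padded position \emph{$k$-safe} if it has no foul and either its budget is at least $k$, or its budget is $k-1$ and $P$ is the leader. A $k$-safe position is $k'$-safe for all $k'\le k$. A \emph{debt of size $k$} is a pair $(\tau,a)$ such that:
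\begin{itemize}
\item $a$ is a place on a cut port, but not a tag that $P$ plays as owner;
\item $\val_\tau(a)$ has no foul, has budget $k$, and is led by the opponent;
\item $\val_\tau(a')$ is $k$-safe for all places $a'\le a$ on cut ports.
\end{itemize}

\textbf{Following a justification}. Assume that there is no debt of size less than $k$, and let $(w,\sigma)$ be a justification in $P$ of some $p_j$ with $j<k$. Say that $\tau$ is \emph{correct} at $u\le w$ if the erasure of $\val_\tau(u)$ is $\pos(u)\sigma$ and, when $u$ is on a cut port, the three places of its round have $k$-safe values.

\medskip
\emph{Claim.} If $u\le w$ and $\tau$ is correct at all $u'<u$, then $\tau$ can be made correct at $u$ by changing at most $\tau(u)$.

\medskip
\emph{Proof of the Claim.} The eigenvariables of the $\forall$-expansions $v<u$ have the values given by $\sigma$. So if $u$ has a witness $t$, its value is $t\sigma$. This settles the case of an $\exists$-expansion on a free port. For a $\forall$-expansion on a free port, $\val_\tau(u)$ and $\pos(u)\sigma$ are $\varphi_0$-consistent children of the same position, and hence equal.

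Let $u$ be on a cut port. Its round starts from a $k$-safe position. Consider an entry of the opponent in this round, and suppose that all smaller places on cut ports have $k$-safe values. By (ii), the entry is not a foul. It does not strictly lower the budget to some $k'<k$, for this would be a debt of size $k'$. So the resulting position is again $k$-safe. Also, a tag $(k-1,i)$ played by $P$ at a $k$-safe position does not raise the budget, and leaves $P$ as the leader with budget $k-1$.

If $u$ is existential, put $\tau(u)=(k-1,1)$. Then $P$ plays $t\sigma$ as the leader, which is not a foul. If $u$ is universal, then $\pos(u)\sigma=p_i$ for some $i<j\le k-1$. Put $\tau(u)=(k-1,i)$, which is not a foul. The position after the opponent's tag is $k$-safe, so $P$ is still the leader. As the opponent's term is not a foul, the erasure becomes $p_i$. This proves the Claim.

\medskip
By (i), changing $\tau(u)$ preserves correctness at every $u'$ with $u\not\le u'$. So the Claim can be applied repeatedly, in any order compatible with $<$.

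\textbf{There are no debts}. Suppose there are. Choose a debt $(\tau,a)$ of least size $k$ and, among these, one with the longest value $\pi=\val_\tau(a)$. It is not a leaf, since it would be true for $P$. We look at the next entry.

If it belongs to the opponent, the next place is a longer debt of size at most $k$, by (ii). If it is the tag that $P$ plays as receiver in the round of $u$, put $\tau(u)=(k,1)$. This is not a foul, because the opponent remains the leader, and again we have a longer debt. Both cases contradict the choice of $(\tau,a)$.

Since $a$ is not an owner's tag of $P$, the only remaining case is that $a$ is a receiver's tag $(k,j)$ of the opponent. As this is not a foul, $j<k$ and $p_j$ is a child of the erasure of $\pi$. It is an $\exists$-move of $P$, so it has a justification $(w,\sigma)$ in $P$. We construct $\tau'$ such that
\begin{equation}\label{eq:align}
\tau'\text{ is correct at all }u<w,\text{ and the first place of the round of $w$ has value }\pi .
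\end{equation}
\begin{itemize}
\item Suppose $\calN$ is unambiguous. Let $u_0$ be the last expansion of $P$ dominating $a$. The erasure of $\pi$ is the instance of $\pos(u_0)$ under $\sigma_{P^\tau,\varphi}\theta$. It is also the instance under $\sigma$ of the position of the parent of $w$. So $u_0$ is the parent of $w$, and the two substitutions agree on the eigenvariables of all $\forall$-expansions $v\le u_0$. Hence $a$ is the first place of the round of $w$. Since $(\tau,a)$ is a debt, it also follows that $\tau$ is correct at all $u\le u_0$. Apply the Claim to the remaining $u<w$. By (i), the value of $a$ does not change. If there is no $u_0$, then $a$ is the first expansion on its port, and we apply the Claim to all $u<w$.

\item Suppose $\theta$ is the identity, so that all values are $\varphi$-consistent. Go through the $u<w$ in an order compatible with $<$. If $u$ does not dominate $w$, apply the Claim. If it does, let $\tau'(u)$ be the tag played by $P$ in the corresponding round of $\pi$. By induction, $\val_{\tau'}(u)$ is then an initial segment of $\pi$. Indeed, the opponent's entries are dictated by $\varphi$, and a witness $t$ of $u$ has the value $t\sigma$, which is the corresponding entry of $p_j$. Initial segments of $\pi$ are $k$-safe, so $\tau'$ is correct at $u$. Finally, the first entry of the round of $w$ is dictated by $\varphi$ as well.
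\end{itemize}
Given~\eqref{eq:align}, put $\tau'(w)=(k,1)$. The erasure of $\val_{\tau'}(w)$ is $p_j$, so $P$ commits no foul, and the opponent still leads with budget $k$. All places $\le w$ on cut ports have $k$-safe values. Thus $(\tau',w)$ is a longer debt of size $k$, a contradiction.

\textbf{Conclusion}. If $P\ne P_0$, the root of the cut port leading towards $P_0$ gives a debt of size $m+1$, which is impossible. If $P=P_0$, apply the Claim with $k=m+1$ to all $u\le w$, where $(w,\sigma)$ justifies $p_m$. We obtain $\val_\tau(w)=\ell$, and hence a true leaf in the play.
\end{proof}

\subsection{Proof of the Uniqueness Theorem}

\begin{lemma}\label{lem:sharp}
Let $\circ$ be sound and associative, and assume that $\calN$ is unambiguous or $\circ$ is strongly sound. For every $\ell\in\Her({*}(\calN),\varphi_0)$ there is a set of tags for which $\ell\in\Her({\circ}(\calN^\sharp),\varphi_0)$.
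\end{lemma}
\begin{proof}
Take the tags of the previous subsection. By associativity we may contract the cuts between adapters first. This leaves a network with vertices $[P^\sharp]$ and $I_A$. Extend $\mathcal I_\ell$ by giving each port of each $I_A$ the complement of the relation on the port it is cut against. The $I_A$ are valid by Lemma~\ref{lem:transmit}.

If $\calN$ is unambiguous, the $[P^\sharp]$ are valid by Lemma~\ref{lem:force}, and by soundness so is ${\circ}(\calN^\sharp)$. In particular it wins for the valuation induced by the identity substitution. If $\circ$ is strongly sound, the same conclusion holds because all vertices win for this valuation. So $\Her({\circ}(\calN^\sharp),\varphi_0)$ contains a true leaf. This leaf is $\varphi_0$-consistent, and therefore it is $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Conservativity and Theorem~\ref{thm:exist} give ${\circ}(\calN)\sqsubseteq{*}(\calN)$, and hence one inclusion. For the other, let $\ell\in\Her({*}(\calN),\varphi)$ and choose tags by Lemma~\ref{lem:sharp}. For each vertex $P$, conservativity and Lemma~\ref{lem:erase} give
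\[
{\circ}(\calN_P)\sqsubseteq{*}(\calN_P)\sqsubseteq[P].
\]
By associativity, ${\circ}(\calN^\sharp)$ can be computed by contracting each $\calN_P$ first. By monotonicity, ${\circ}(\calN^\sharp)\sqsubseteq{\circ}(\calN)$. Therefore $\ell\in\Her({\circ}(\calN),\varphi)$.
\end{proof}

\subsection{Finiteness}

Monotonicity was used only in the last step. It can be avoided when the vertices have no proper valid substrategies, as is the case in Example~\ref{ex:inf}. Call a strategy \emph{finitary} if it maps finite sets to finite sets. The content of every pre-proof is finitary.

\begin{theorem}[No Finitary Composition]\label{thm:infinite}
If $\circ$ is sound, conservative and associative, then $\Her({\circ}(\calN_\infty))$ is the infinite set $U\times U$. Hence no class of finitary strategies carries such a composition.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sharp}, associativity and conservativity, it suffices to show that $S={\circ}(\calN_P)$ equals $[P]$ for $P\in\{L,M,R\}$, whatever the tags. We know that $S\sqsubseteq[P]$. Moreover, $S$ is valid in every interpretation in which $\Deep(P)$ holds: if the padded ports are interpreted by ignoring the tags, then all vertices of $\calN_P$ are valid, and soundness applies. We use interpretations on $\Tm$ and the identity assignment. Let $s,t$ be any terms.

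\textbf{Case $L$}. Declare true the leaves whose first entry is not $c$, and let $\varphi(c)=s$. The play of $S$ is contained in that of $[L]$ and must contain the move $(fs)$. As $S(\emptyset)\subseteq\{(c)\}$, this is possible only if $(c)\in S(\emptyset)$ and $(fs)\in S(\{(c,s)\})$.

\textbf{Case $M$}. Let $\varphi$ answer $s$ on the first port and $t$ on the second, and let $X$ consist of these two moves. Declaring true exactly the leaves of the first port, we find that $S(X)$ contains $(s,t)$ on that port. Symmetrically, it contains $(t,s)$ on the second.

\textbf{Case $R$}. Declare true exactly the leaves of the free port, and let $\varphi(d)=s$ and $\varphi(gs)=t$. The play must contain $(t)$ and $(t,s)$ on the free port, and since $S\sqsubseteq[R]$ these cannot be played before $(gs,t)$. So $(d)\in S(\emptyset)$, $(gs)\in S(\{(d,s)\})$, and $(t),(t,s)\in S(\{(d,s),(gs,t)\})$.

In each case $[P]\sqsubseteq S$ follows, because $S$ is a monotone map.
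\end{proof}

The network $\calN_\infty^\sharp$ is a chain, so the proof needs only the associativity law of a category. The quantifier complexity of the cuts in $\calN_\infty$ is the least possible. Indeed, suppose that no cut of a network of pre-proofs has a quantifier alternation. Orient each cut from its existential to its universal side. This orientation is acyclic and each vertex is finitary, so ${*}(\calN)$ is finitary.

\begin{remark}[On Finer Models]
In our compositions, pre-proofs with the same Herbrand content are equal. Lemma~\ref{lem:sharp} does not use this. Its proof applies to any model with an associative composition, provided that each object has an underlying strategy, that the object of a pre-proof $P$ has the strategy $[P]$, and that composition is sound for these strategies. Such a model gives $\calN_\infty$ an infinite Herbrand set as soon as it identifies $\calN_P$ with $P$ for $P=L,M,R$. To stay finitary, it must therefore distinguish a proof from the one obtained by copying it, labeling the copies through vacuous quantifiers, and cutting the labels away again.
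\end{remark}

\section{Conclusion}

The failure of confluence for expansion trees is not a defect of the reduction rules proposed so far. No elimination of cuts by substitution is associative on expansion trees. On strategies, associativity and the basic requirements on cut-elimination leave just one Herbrand set for proofs with generic witnesses. This set is the most general one, and it is infinite in general. A finite Herbrand disjunction can always be selected from it, but the selection cannot be made compositionally.

The two impossibility theorems carry over to systems that extend the prenex fragment. Existence and uniqueness have been proved only for prenex formulas and for tree-shaped compositions of cut-free proofs. It remains to treat non-prenex cuts, and to decide whether strong soundness is really needed for ambiguous networks. For models that make the distinction described in the last remark, our results leave the question of~\cite{ACHW} open.

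\end{document}
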